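\documentclass[aps,amsmath,amssymb,twocolumn,twoside]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Identical photons and state transfer between dissimilar ions\\ by dynamic control of the Purcell effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fast tuning of an optical cavity shapes the intensity of the light emitted by rare-earth ions \cite{Casabone,Xia,Yang}. A quantum network \cite{Kimble} also needs control of the phase, because the ions in different nodes differ in frequency and in Purcell factor.
Here we show theoretically that cavity tuning alone can remove both differences. For two equally coupled ions with an arbitrary frequency offset, we find all modulations that make their photons exactly identical. Within a cavity linewidth, this costs a factor of two to four in Purcell enhancement, even if the offset spans a million ion linewidths. In the bad-cavity regime we extend the result to unequal Purcell factors, and we construct modulations that transfer a quantum state between the ions with an efficiency limited only by loss. For matched ions with a Purcell factor of 176, two exponential ramps come within one percentage point of the limit set by ideal control of decay rates and phases.
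This would let two-level emitters interfere and exchange qubits without a Raman drive, emitter tuning or a frequency shifter.
\end{abstract}

\maketitle

Distant quantum nodes are connected either by interfering their photons or by letting one node absorb the photon of the other \cite{Kimble,Cirac}. Both operations depend on the full complex waveform of the light. This is a difficulty for solid-state emitters, whose frequencies and couplings are set by their local environment. For a rare-earth ion with a Purcell enhanced linewidth of a few kHz, an offset of 1~MHz already destroys the overlap between two photons.

Casabone \textit{et al.} \cite{Casabone} switched the Purcell enhancement of erbium ions in about $100~\mu$s by moving a cavity mirror, and shaped the emitted intensity without acting on the ions. Electro-optic cavities have since reached the microsecond scale \cite{Xia} and the single ion level \cite{Yang}. These experiments did not control the optical phase. Complete waveform control usually relies on a further resource, such as a Raman drive with adjustable amplitude and phase \cite{Cirac,Morin}, tuning of the emitter \cite{Stannigel,Lukin}, or additional cavities \cite{Johne}. Raman control has recently been extended to detuned nodes \cite{Pernas,Wang}. A frequency offset can also be handled after emission, by shifting the photons \cite{Waas} or by time-resolved detection and feed-forward \cite{Ruskuc}.

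Two theoretical works with cavity tuning are closest to ours. Reference~\cite{Shaping} found modulations giving Gaussian photons with 99\% fidelity, and time-reversed photons that are absorbed with 93\% probability. Yu \textit{et al.} \cite{Yu} proposed to use cavity modulation against a frequency mismatch. They turn two photons into overlapping frequency combs, with a modulation much faster than the cavity decay. To our knowledge, it has not been determined when this single control is sufficient for an exact match between two different nodes, or which modulations achieve it.

In this paper, we answer both questions, for two-photon interference and for state transfer. The results are analytical, and all the efficiencies that we quote are values of closed formulas. We report no measurement and no gain in switching speed.

We consider two-level ions $j=A,B$ with frequencies $\omega_A=-\Delta/2$ and $\omega_B=\Delta/2$ in a common rotating frame, and with the same natural decay rate $\gamma$. Ion $j$ couples with a fixed strength $g_j$ to a one-sided cavity of full linewidth $\kappa_j$. The only control is the cavity frequency $\delta_j(t)$. With one excitation, the ion and cavity amplitudes obey \cite{Cascade}
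\begin{align}
\dot c_j&=-(\gamma/2+i\omega_j)c_j-g_ja_j, \label{ion}\\
\dot a_j&=-(\kappa_j/2+i\delta_j)a_j+g_jc_j-\sqrt{\kappa_j}f_j, \label{cav}
\end{align}
where $f_j$ is the incoming field and $\psi_j=f_j+\sqrt{\kappa_j}a_j$ the outgoing one. The resonant Purcell rate is $\Gamma_j=4g_j^2/\kappa_j$, and the effective Purcell factor is $C_j=\Gamma_j/\gamma$. For an emitting node, $f_j=0$, $|c_j(0)|=1$ and $a_j(0)=0$. The probability of emission through the cavity is $\beta=\|\psi\|^2=\int|\psi|^2dt$, and the two-photon interference visibility is $V=|\int\psi_A^*\psi_B\,dt|^2/(\beta_A\beta_B)$.

One real control cannot produce an arbitrary complex waveform. Multiplying Eq.~\eqref{cav} by $a^*$ and taking the real part eliminates $\delta$:
\begin{equation}
\frac1\kappa\frac{d|\psi|^2}{dt}+|\psi|^2=\sqrt\Gamma\,\re(\psi^*c).
\label{balance}
\end{equation}
Since Eq.~\eqref{ion} fixes $c$ in terms of $\psi$, this ties the phase of the photon to its intensity, at any switching speed. We therefore do not prescribe a target waveform. We look instead for one that satisfies the constraints of both nodes.

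We first take two nodes with the same $g$ and $\kappa$, and any $\Delta\ne0$. Let $(s,d,a)$ solve the real linear system
\begin{equation}
\begin{aligned}
\dot s&=-\tfrac\gamma2s-\tfrac\Delta2d-ga,\\
\dot d&=-\tfrac\gamma2d+\tfrac\Delta2s,\qquad
\dot a=-\tfrac\kappa2a+gs,
\end{aligned}
\label{linear}
\end{equation}
starting from $(1,0,0)$, and drive the cavities in opposite directions with
\begin{equation}
\delta_A(t)=-\delta_B(t)=g\,d(t)/a(t).
\label{pushpull}
\end{equation}
Substitution shows that $c_A=s+id$, $c_B=s-id$ and $a_A=a_B=a$ solve Eqs.~\eqref{ion} and \eqref{cav}. Both nodes thus emit the same photon $\sqrt\kappa\,a(t)$, and $V=1$. No relation between $g$, $\kappa$, $\gamma$ and $\Delta$ is assumed. Apart from the initial relative phase of the ions, this is the only way to obtain identical photons (see Supplementary Material (SM)). The efficiency satisfies
\begin{equation}
\beta\ge\frac{\kappa}{\kappa+\gamma}\,\frac{R}{R+\gamma},\qquad
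R=\frac{2g^2(\kappa+\gamma)}{(\kappa+\gamma)^2+\Delta^2}.
\label{beta}
\end{equation}
For $\gamma\ll\kappa$, the bound becomes $C/(C+2+2\Delta^2/\kappa^2)$.

The solution has a simple form for $\Gamma\ll|\Delta|\ll\kappa$:
\begin{equation}
\delta_A\simeq\frac\kappa2\tan\frac{\Delta t}{2},\quad
\psi\simeq\sqrt\Gamma\,e^{-(\Gamma+2\gamma)t/4}\cos\frac{\Delta t}{2}.
\label{tangent}
\end{equation}
Each cavity sweeps across resonance once per beat period, and each ion emits an equal superposition of its own frequency and that of its partner. As an example, we take the values of Ref.~\cite{Casabone}: $1/\gamma=18.4$~ms, $C=176$ expected for an optimally placed ion, and $\kappa/2\pi\approx1.6$~GHz from the stated length and finesse. Equation~\eqref{beta} gives $\beta\ge98.8\%$ for $|\Delta|\ll\kappa$. It still gives $\beta\ge97.7\%$ at $\Delta=\kappa\approx10^6\,\Gamma$, where unmodulated photons have $V\approx10^{-12}$. The poles of Eq.~\eqref{pushpull} occur when the cavity is empty, and we show below that they can be cut off.

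We now allow the Purcell factors to differ. We work in the bad-cavity regime, where $\kappa_j$ exceeds all other rates, including $|\Delta|$ and the photon bandwidth. The resulting error is bounded in the SM. Dropping $\dot a_j$ gives
\begin{equation}
\begin{aligned}
\dot c_j&=-\left(\tfrac\gamma2+i\omega_j+\tfrac{\Gamma_j}2u_j\right)c_j+\sqrt{\Gamma_j}\,u_jf_j,\\
\psi_j&=f_j+u_j\big(\sqrt{\Gamma_j}\,c_j-2f_j\big),
\end{aligned}
\label{reduced}
\end{equation}
with $u_j=1/(1+ix_j)$ and $x_j=2\delta_j/\kappa_j$. As $x_j$ varies, the emitted field moves on a circle through the origin with diameter $\sqrt{\Gamma_j}c_j$. Two such circles generally meet in a second point, which is a field that both ions can emit. In terms of
\begin{equation}
\zeta=re^{i\varphi}=\frac{\sqrt{\Gamma_B}\,c_B}{\sqrt{\Gamma_A}\,c_A},
\end{equation}
this point is reached for
\begin{equation}
x_A=\frac{r\cos\varphi-1}{r\sin\varphi},\qquad
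x_B=\pm\frac{r-\cos\varphi}{\sin\varphi},
\label{controls}
\end{equation}
with the upper sign. The modulus then stays at $r=\sqrt{\Gamma_B/\Gamma_A}$, and the phase obeys Adler's equation \cite{Adler},
\begin{equation}
\dot\varphi=-\Delta+K\sin\varphi,\qquad K=\tfrac12\sqrt{\Gamma_A\Gamma_B}.
\label{adler}
\end{equation}
Inserting its solution in Eq.~\eqref{controls} gives modulations that can be programmed in advance and yield $V=1$. For $0<|\Delta|\le K$, static detunings suffice. For $|\Delta|>K$ the modulation is periodic, and the mean emission rate is at least half the smaller of the two Purcell rates.

Next, we send the photon from node $A$ into node $B$, so that $f_B=\psi_A$ once the propagation delay is removed. Following Cirac \textit{et al.} \cite{Cirac}, we require that no light leaves node $B$. By Eq.~\eqref{reduced} this means $f_B=\sqrt{\Gamma_B}\,u_B^*c_B$, which describes the same circle as emission. The controls are therefore given by Eq.~\eqref{controls} with the lower sign, and now
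\begin{equation}
\dot\zeta=-i\Delta\zeta+\frac{i\,\im\zeta}{2(1-\zeta^*)}\,(\Gamma_A\zeta+\Gamma_B).
\label{flow}
\end{equation}
We prove in the SM that the solution with $\zeta(0)=-i$ runs from $r=0$ to $r=\infty$, for every $\Delta\neq0$ and all $\Gamma_A,\Gamma_B>0$. Without loss, the excitation is thus transferred completely. The ground state does not evolve, so a qubit on the optical transition is transferred up to a fixed phase.

In practice we use only the part of the trajectory along which the population ratio of $B$ to $A$ grows from $y<1$ to $1/y$. Let $T(y)$ be its duration. If ion $A$ is fully excited at the start, ion $B$ ends up excited with probability
\begin{equation}
P=\eta\,e^{-\gamma T(y)}(1-y)^2,
\label{P}
\end{equation}
where $\eta$ is the product of the line transmission and the two cavity outcoupling efficiencies.

For matched ions, $\Delta=0$ and $\Gamma_A=\Gamma_B=\Gamma$, the controls reduce to two exponential ramps,
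\begin{equation}
\delta_A=\frac{\kappa_A}2e^{-\Gamma t/2},\qquad
\delta_B=\frac{\kappa_B}2e^{\Gamma t/2}.
\label{ramps}
\end{equation}
The photon has the usual hyperbolic secant envelope, with a chirp. The chirp does no harm, because reciprocal detunings, $x_Ax_B=1$, shift the two ions by the same amount. The best choice of $y$ gives
\begin{equation}
P_0=\eta\left(\frac{C}{C+1}\right)^2(1+C)^{-2/C}.
\label{P0}
\end{equation}
For equal Purcell factors and $|\Delta|/\Gamma\to\infty$ we obtain
\begin{equation}
P_\infty=\eta\left(\frac{C}{C+2}\right)^2\left(1+\frac C4\right)^{-4/C},
\label{Pinf}
\end{equation}
which does not depend on the offset.

To judge these values, suppose that both decay rates could be set freely between $0$ and $\Gamma$, with independent control of both ion frequencies and of the phase of the photon. Even then,
\begin{equation}
P\le P_{\max}=\eta\,\frac{C}{C+2}\left(1+\frac C2\right)^{-2/C}.
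\label{Pmax}
\end{equation}
For large $C$, all these additional controls improve on Eq.~\eqref{P0} by a fraction of at most about $2\ln2/C$ (see Table~\ref{tab}). The bound does not apply to Raman schemes, which keep the excitation in a spin state and can be more efficient when a suitable third level is available.

\begin{table}
\caption{Efficiencies for equal Purcell factors, $|\Delta|\ll\kappa$ and $\eta=1$. The first two values of $C$ are the measured ensemble average and the expected maximum of Ref.~\cite{Casabone}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Purcell factor $C$ & 31 & 176 & 1000\\
\hline
Identical photons, $C/(C+2)$ & 0.939 & 0.989 & 0.998\\
Transfer, static and resonant & 0.508 & 0.535 & 0.540\\
Transfer, large offset, $P_\infty$ & 0.667 & 0.897 & 0.974\\
Transfer, no offset, $P_0$ & 0.750 & 0.932 & 0.984\\
Upper bound $P_{\max}$ & 0.784 & 0.940 & 0.986
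\end{tabular}
\end{ruledtabular}
\end{table}

One case is excluded. If $\Delta=0$ and $\Gamma_A\ne\Gamma_B$, a conservation law forbids both the complete emission of exactly identical photons and a perfect transfer, at any modulation speed (see SM). In the lossless bad-cavity model, each of the two tasks is therefore possible if and only if $\Delta\ne0$ or $\Gamma_A=\Gamma_B$. It is the frequency offset that allows unequal couplings to be compensated.

Finally, we turn to the requirements on the hardware. For $C=176$ and $1/\gamma=18.4$~ms, the ramps \eqref{ramps} last 1.1~ms and reach 6.7 cavity linewidths, with a peak speed of 32 linewidths per ms. The actuator of Ref.~\cite{Casabone} covered 12 linewidths in 0.3~ms, which is sufficient. The sweep \eqref{tangent} can be limited to $|x|\le X$, with a linear return that takes a fraction $\mu\le(2/\pi)\operatorname{arccot}X$ of the period. In the regime of Eq.~\eqref{tangent},
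\begin{equation}
V\ge1-\frac{16}{3\pi X^5}-\frac{8\mu\arctan X}{X}.
\label{clip}
\end{equation}
A total span of 12 linewidths ($X=12$) and $\mu=1\%$ give $V\ge99\%$. For an offset of 1~MHz this means a return in 10~ns. Such a speed is beyond the drivers of Refs.~\cite{Casabone,Xia,Yang}, but within the bandwidth of electro-optic nanocavities \cite{Li}. Offsets of order $\kappa$ would need much faster modulation.

Stability and coherence are also demanding. If the cavity frequencies deviate from Eq.~\eqref{pushpull} by at most $\xi\kappa$, with any time dependence and $\xi\le1/\sqrt8$, then $V\ge(1-8\xi^2)^2$. This guarantees 99\% for $\xi=0.025$, or about 1.2~pm in the cavity of Ref.~\cite{Casabone}, where fluctuations of tens of pm were observed. The offset $\Delta$ must be known and stable on the scale of the emission rate, since the modulation does not correct spectral diffusion. With Markovian dephasing, our formulas for $\beta$ and $P$ remain lower bounds after replacing $\gamma$ by $2/T_2$, and $V\ge\beta^2$. Millisecond optical coherence has recently been observed for an erbium ensemble coupled to an electro-optically tunable resonator \cite{Wo}.

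In conclusion, we have extended the dynamic control of Purcell enhanced emission from shaping the intensity of one source to matching the complex fields of two. With the cavity frequencies as the only controls, ions that differ in frequency and coupling can emit identical photons and exchange quantum states. The efficiencies approach those of the passive optics as the Purcell factors grow. The modulations are specific to each pair of ions, so a node can be linked to a new partner by reprogramming its tuning voltage.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{SM.\arabic{equation}}
\renewcommand{\theHequation}{SM.\arabic{equation}}
\onecolumngrid
\section*{Supplementary material: Identical photons and state transfer between dissimilar ions by dynamic control of the Purcell effect}
\twocolumngrid

This supplement contains the derivations. Section~\ref{sec_equal} treats identical photons from equally coupled ions, and section~\ref{sec_unequal} extends the construction to unequal couplings. In section~\ref{sec_transfer} we prove that the state transfer is complete and identify the excluded case. Section~\ref{sec_eff} gives the transfer efficiencies and their upper bound. In section~\ref{sec_err} we bound the effects of finite cavity response, limited tuning range and noise.

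\section{Equally coupled ions}\label{sec_equal}

We write $h=\gamma/2$, $k=\kappa/2$ and $\omega=\Delta/2\neq0$. We admit all real controls, finite almost everywhere, for which Eqs.~\eqref{ion} and \eqref{cav} have an absolutely continuous solution.

We first prove uniqueness. Suppose that the two photons are equal up to a constant phase, which we absorb in $c_B(0)$. Then $a_A=a_B=a$. A common phase can be chosen so that $c_A(0)=c_B(0)^*=e^{i\alpha}$. Define the complex variables $s=(c_A+c_B)/2$ and $d=(c_A-c_B)/2i$, and let $\delta_\pm=(\delta_A\pm\delta_B)/2$. Sums and differences of the equations of motion give
\begin{align}
\dot s&=-hs-\omega d-ga, & \dot d&=-hd+\omega s, \label{sd}\\
\dot a&=-(k+i\delta_+)a+gs, & \delta_-a&=gd. \label{ad}
\end{align}
The last relation implies $\im(d^*a)=0$. Hence $L=\im(d^*s)$ obeys $\dot L=-2hL$. Since $s(0)$ and $d(0)$ are real, $L=0$ at all times.

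On an interval where $d\ne0$, we have $\im(d^*\dot d)=\omega L=0$. The phase of $d$ is thus constant, and $s$ and $a$ are real multiples of $d$. The first of Eqs.~\eqref{ad} then forces $\delta_+a=0$. On the set where $d=0$, we use that the derivative of an absolutely continuous function vanishes almost everywhere on its zero set. Equations~\eqref{sd} give first $s=0$ and then $a=0$ almost everywhere on that set.

It follows that $\delta_+a=0$ almost everywhere, so $(s,d,a)$ solves Eq.~\eqref{linear} from $(\cos\alpha,\sin\alpha,0)$. The function $a$ is analytic and not identically zero, so its zeros are isolated. Equations~\eqref{ad} then fix the controls to be those of Eq.~\eqref{pushpull}.

We now compute the efficiency for $\alpha=0$. The solution is
\begin{equation}
\begin{gathered}
a=g(\dot z+hz),\qquad d=\omega(\dot z+kz),\\
s=\ddot z+(h+k)\dot z+hkz,
\end{gathered}
\end{equation}
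where $z(0)=\dot z(0)=0$, $\ddot z(0)=1$ and
\begin{equation}
\dddot z+m_2\ddot z+m_1\dot z+m_0z=0.
\label{third}
\end{equation}
The coefficients are $m_2=2h+k$, $m_1=h^2+\omega^2+2hk+g^2$ and $m_0=k(h^2+\omega^2)+g^2h$. They are positive, and so is
\begin{equation}
m_1m_2-m_0=2h[(h+k)^2+\omega^2]+g^2(h+k).
\end{equation}
By the Routh--Hurwitz criterion, $z$ decays exponentially.

Let $J_1=\int_0^\infty\dot z^2dt$ and $J_2=\int_0^\infty\ddot z^2dt$. Multiplying Eq.~\eqref{third} by $\dot z$ and integrating gives $J_2=m_1J_1$. Doing the same with $\ddot z$ gives $m_2J_2-m_0J_1=1/2$. Since $\int_0^\infty z\dot z\,dt=0$,
\begin{equation}
\beta=2k\int_0^\infty a^2dt\ge2kg^2J_1=\frac{kg^2}{m_1m_2-m_0},
\end{equation}
which is Eq.~\eqref{beta}.

\section{Unequal Purcell factors}\label{sec_unequal}

Let $N=|1-\zeta|^2=\sin^2\varphi+(r-\cos\varphi)^2$ and $w=\sin^2\varphi/N\le1$. We denote by $v_j$ the values of $1/(1+ix_j)$ for Eq.~\eqref{controls} with the upper sign. They are $v_A=i\,\im\zeta/(1-\zeta^*)$ and $v_B=v_A/\zeta$, that is,
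\begin{equation}
\begin{aligned}
v_A&=r^2w+i\,r\sin\varphi\,(1-r\cos\varphi)/N,\\
v_B&=w+i\sin\varphi\,(\cos\varphi-r)/N.
\end{aligned}
\label{v}
\end{equation}
Both satisfy $|v_j|^2=\re v_j\le1$. They are smooth for $\zeta\neq0,1$, including at the poles of $x_j$, where they vanish.

Label the ions so that $r^2=\Gamma_B/\Gamma_A\le1$, let $\varphi(t)$ solve Eq.~\eqref{adler}, and apply $u_j=v_j$. For $r=1$ we use the continuous extension $v_A=v_B^*=(1+e^{i\varphi})/2$. Equation~\eqref{v} gives
\begin{equation}
\Gamma_Av_A-\Gamma_Bv_B=i\,\Gamma_Ar\sin\varphi=2iK\sin\varphi.
\end{equation}
By Eq.~\eqref{reduced}, the logarithmic derivative of $c_B/c_A$ is therefore $-i\Delta+iK\sin\varphi=i\dot\varphi$. The initial phase of an ion only sets the global phase of its photon, so we may choose it to match $\varphi(0)$. The actual amplitudes then satisfy $\zeta=re^{i\varphi}$ at all times, and $\zeta v_B=v_A$ gives $\psi_B=\psi_A$.

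Both ions emit at the rate $\Gamma_Bw$. For $0<|\Delta|\le K$, we take a fixed point $\sin\varphi=\Delta/K$, where this rate is constant and positive. For $|\Delta|>K$, define $|q|<1$ by $2q/(1+q^2)=K/\Delta$. The time spent at phase $\varphi$ is proportional to $1/|e^{i\varphi}-iq|^2$, which is the Poisson kernel of the unit disk at the point $iq$. Moreover,
\begin{equation}
w=\frac12\re\frac{1-Z^2}{1-rZ}\quad\text{at }Z=e^{i\varphi},
\label{harm}
\end{equation}
and the right-hand side is harmonic in the disk. The time average of $w$ is thus its value at $Z=iq$,
\begin{equation}
\langle w\rangle=\frac12\,\frac{1+q^2}{1+r^2q^2}\ge\frac12.
\end{equation}
In both cases the emission is complete for $\gamma=0$.

\section{State transfer}\label{sec_transfer}

Natural decay multiplies both amplitudes in Eq.~\eqref{reduced} by $e^{-\gamma t/2}$. Linear loss multiplies $f_B$, and hence $c_B$, by $\sqrt\eta$. We can therefore set $\gamma=0$ and $\eta=1$, and restore both factors at the end.

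Equation~\eqref{flow} reads $\dot\zeta/\zeta=-i\Delta+(\Gamma_Av_A+\Gamma_Bv_B)/2$. The right-hand side is bounded, and its real part is
\begin{equation}
\frac{d\ln r}{dt}=\frac w2\,(\Gamma_Ar^2+\Gamma_B)\ge0.
\label{mono}
\end{equation}
At $\zeta(0)=-i$ we have $w=1/2$. Hence $r>1$ for $t>0$ and $r<1$ for $t<0$. The solution stays away from the singular point $\zeta=1$ and exists for all times.

Let $\Delta\ne0$, and suppose that $r$ remains bounded as $t\to\infty$. Then $N$ is bounded above and away from zero, and Eq.~\eqref{mono} shows that $\sin^2\varphi$ is integrable. Since $\dot\varphi$ is bounded, $\sin\varphi\to0$. Equation~\eqref{v} then gives $v_j\to0$, so $\dot\varphi\to-\Delta$. This contradicts $\sin\varphi\to0$, and therefore $r\to\infty$. The same argument excludes a positive limit of $r$ as $t\to-\infty$.

Now apply $u_A=v_A$ and $u_B=v_B^*$ along this solution, and define $\bar c_A,\bar c_B$ by
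\begin{equation}
\begin{aligned}
\dot{\bar c}_A&=(-i\omega_A-\Gamma_Av_A/2)\,\bar c_A,\\
\dot{\bar c}_B&=(-i\omega_B+\Gamma_Bv_B/2)\,\bar c_B,
\end{aligned}
\label{dark}
\end{equation}
with unit norm and $\sqrt{\Gamma_B}\,\bar c_B=\zeta\sqrt{\Gamma_A}\,\bar c_A$ at $t=0$. This relation then holds at all times, so
\begin{equation}
f_B=\sqrt{\Gamma_A}\,v_A\bar c_A=\sqrt{\Gamma_B}\,v_B\bar c_B.
\end{equation}
Using $2|v_B|^2=v_B+v_B^*$, we find that $\bar c_A,\bar c_B$ solve Eq.~\eqref{reduced} with $\psi_B=0$. The two populations change at the rates $\mp|f_B|^2$, so the norm is conserved. The excitation thus passes entirely from $A$ to $B$.

For a finite window, choose $t_0<t_1$ such that $|\bar c_B/\bar c_A|^2$ equals $y$ and $1/y$. The free equation of ion $B$ has the coefficient $-i\omega_B-\Gamma_Bv_B^*/2$. This has the same imaginary part as in Eq.~\eqref{dark} and the opposite real part, so its solutions are proportional to $\bar c_B/|\bar c_B|^2$. By linearity, the solution with $c_A(t_0)=1$ and $c_B(t_0)=0$ is
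\begin{equation}
c_B(t)=\frac{\bar c_B(t)}{\bar c_A(t_0)}\left(1-\frac{|\bar c_B(t_0)|^2}{|\bar c_B(t)|^2}\right).
\end{equation}
We have $|\bar c_A(t_0)|^2=|\bar c_B(t_1)|^2=1/(1+y)$ and $|\bar c_B(t_0)|^2=y/(1+y)$. Hence $|c_B(t_1)|=1-y$, which proves Eq.~\eqref{P}.

It remains to treat $\Delta=0$. If $\Gamma_A=\Gamma_B=\Gamma$, then $v_A+v_B=1$ at $\varphi=-\pi/2$. The solution is $\zeta=-ie^{\Gamma t/2}$, which gives the ramps \eqref{ramps}, and Eq.~\eqref{P} follows as above.

If $\Gamma_A\ne\Gamma_B$, we return to the exact Eq.~\eqref{ion}. For an emitting node with $\gamma=\Delta=0$ it reads $\dot c_j=-\sqrt{\Gamma_j}\psi_j/2$. Complete emission therefore implies
\begin{equation}
\Big|\int_0^\infty\psi_j\,dt\Big|=2/\sqrt{\Gamma_j}
\end{equation}
for every control, and the two photons cannot be identical. In a transfer with $\psi_B=0$ we have $\dot c_B=\sqrt{\Gamma_B}\psi_A/2$, so $c_A/\sqrt{\Gamma_A}+c_B/\sqrt{\Gamma_B}$ is conserved. A perfect transfer would change its modulus from $1/\sqrt{\Gamma_A}$ to $1/\sqrt{\Gamma_B}$, which is impossible.

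\section{Transfer efficiency}\label{sec_eff}

For matched ions in static resonant cavities, Eq.~\eqref{reduced} gives $c_B=\Gamma te^{-(\Gamma+\gamma)t/2}$. The largest probability is $4e^{-2}C^2/(C+1)^2$, as listed in Table~\ref{tab}. With the ramps, $T=(2/\Gamma)\ln(1/y)$ and $P=\eta\,y^{2/C}(1-y)^2$. The maximum lies at $y=1/(C+1)$ and equals Eq.~\eqref{P0}. The largest detuning used is $(\kappa/2)\sqrt{C+1}$.

For a large offset, we use the population $p=|\bar c_B|^2$, which obeys
\begin{equation}
\dot p=\Gamma_B\,p\,w(r,\varphi),\qquad r^2=\frac{\Gamma_Bp}{\Gamma_A(1-p)},
\label{pop}
\end{equation}
with $p(0)=\Gamma_A/(\Gamma_A+\Gamma_B)$. By Eq.~\eqref{harm}, the uniform average of $w$ over $\varphi$ is $1/2$ for $r\le1$. Since $w(r,\varphi)=w(1/r,\varphi)/r^2$, it is $1/(2r^2)$ for $r\ge1$. The averaged equation is therefore
\begin{equation}
\dot p=\tfrac12\min\{\Gamma_Bp,\ \Gamma_A(1-p)\}.
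\label{avg}
\end{equation}

To justify the averaging, note that $|d\ln r/dt|$ and $|\dot\varphi+\Delta|$ are bounded independently of $\Delta$. On a bounded time interval, any sequence with $|\Delta|\to\infty$ thus has a subsequence along which $r$ and $p$ converge uniformly. In each turn of $\varphi$, the change of $r$ tends to zero and the rotation becomes uniform. The function $w$ is uniformly continuous outside $|\varphi|<\epsilon$ (mod $2\pi$). Inside that sector it is at most 1, and the fraction of time spent there tends to $\epsilon/\pi$. Letting $\epsilon\to0$ in the integrated Eq.~\eqref{pop} shows that the limit solves Eq.~\eqref{avg}. That solution is unique and strictly increasing, so $T(y)$ converges as well.

For equal rates the limit is $T=(4/\Gamma)\ln[(1+y)/2y]$, and the choice $y=2/(C+2)$ gives Eq.~\eqref{Pinf}. Equation~\eqref{avg} describes the rising and falling exponential known from transfer with tunable couplers \cite{Jahne,Korotkov}, at half the rates.

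We finally prove Eq.~\eqref{Pmax}, which is a simple form of the speed limit found for such couplers \cite{Jahne,Korotkov}. Let the decay rates be arbitrary functions $0\le G_j(t)\le\Gamma$ on $[0,T]$. Whatever the phases, the transfer amplitude without loss is at most $\int_0^TF_AF_B\,dt$, where
\begin{equation}
F_A^2=G_A\,e^{-\int_0^tG_A},\qquad F_B^2=G_B\,e^{-\int_t^TG_B}.
\end{equation}
Set $y=e^{-\Gamma T/2}$, $n_A=\exp(-\int_0^{T/2}G_A)$ and $n_B=\exp(-\int_{T/2}^TG_B)$. Over the first half of the interval, $F_A^2$ integrates to $1-n_A$ and $F_B^2$ to at most $n_B(1-y)$. Over the second half the roles are exchanged. Two uses of the Cauchy--Schwarz inequality give
\begin{equation}
\begin{aligned}
\frac{\int_0^TF_AF_B\,dt}{\sqrt{1-y}}&\le\sqrt{(1-n_A)n_B}+\sqrt{n_A(1-n_B)}\\
&\le1.
\end{aligned}
\end{equation}
Hence $P\le\eta\,y^{2/C}(1-y)$. The maximum, at $y=2/(C+2)$, is Eq.~\eqref{Pmax}.

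\section{Cavity response, tuning range and noise}\label{sec_err}

Let $(\tilde c,\tilde a)$ be the exact solution for one node, with an initially empty cavity, applied control $\tilde\delta$ and input $\tilde f$. Let $(c,a)$ be a reference solution with $c(t_0)=\tilde c(t_0)$, which satisfies Eq.~\eqref{ion} and
\begin{equation}
\dot a=-(\kappa/2+i\tilde\delta)a+gc-\sqrt\kappa\,\tilde f-\rho
\end{equation}
with some residual $\rho$. The differences $e_c=\tilde c-c$ and $e_a=\tilde a-a$ obey
\begin{equation}
\frac{d}{dt}\big(|e_c|^2+|e_a|^2\big)\le-\kappa|e_a|^2+2|e_a||\rho|.
\end{equation}
Put $E=\sqrt\kappa\|e_a\|$, $S=\|\rho\|/\sqrt\kappa$ and $e_0=|a(t_0)|$, with norms taken on $[t_0,t_1]$. Integration gives $|e_c(t_1)|^2+(E-S)^2\le e_0^2+S^2$, and therefore
\begin{equation}
|e_c(t_1)|\le e_0+S,\qquad E\le e_0+2S.
\label{stab}
\end{equation}

We first apply this to the exact solution \eqref{pushpull}. Here $e_0=0$ and $\rho=-i(\tilde\delta-\delta)a$, so
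\begin{equation}
\|\tilde\psi-\psi\|\le\frac2\kappa\,\|(\tilde\delta-\delta)\psi\|.
\label{jitter}
\end{equation}
If $|\tilde\delta-\delta|\le\xi\kappa$, each photon lies within an angle $\arcsin2\xi$ of $\psi$. Hence $V\ge\cos^2(2\arcsin2\xi)=(1-8\xi^2)^2$ for $\xi\le1/\sqrt8$.

To remove the poles, let $\mathcal E$ be the set of times at which $|\delta|>D$. Take any continuous $\tilde\delta$ that is bounded by $D$ and equals $\delta$ outside $\mathcal E$. On $\mathcal E$ we have $|(\tilde\delta-\delta)a|\le2g|d|$, so Eq.~\eqref{jitter} gives $\|\tilde\psi-\psi\|^2\le4\Gamma\int_{\mathcal E}d(t)^2\,dt$. This tends to zero as $D\to\infty$. Bounded continuous controls therefore approach $V=1$ and the efficiency \eqref{beta} arbitrarily closely.

Next, we take a solution of Eq.~\eqref{reduced} as the reference, with $\sqrt{\kappa_j}a_j=b_j=u_j(\sqrt{\Gamma_j}c_j-2f_j)$. Its residual is $\rho=-\dot a-i(\tilde\delta-\delta)a-\sqrt\kappa(\tilde f-f)$. Define
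\begin{equation}
\sigma_j=\frac{|b_j(t_0)|}{\sqrt{\kappa_j}}+\frac{\|\dot b_j\|}{\kappa_j}+\frac12\|(\tilde x_j-x_j)b_j\|.
\end{equation}
By Eq.~\eqref{stab}, an emitted photon differs from its bad-cavity form by at most $2\sigma_j$ in norm. Using this as the input error of node $B$, the transfer amplitude differs by at most $2\sigma_A+\sigma_B$.

The functions $b_j$ are smooth and independent of $\kappa_j$ at fixed $\Gamma_j$. On a finite window, the first two terms of $\sigma_j$ thus vanish as $\kappa_j\to\infty$. The poles of $x_j$ are isolated, because $\dot\varphi=-\Delta$ there, and $x_jb_j$ is bounded, because $|x_ju_j|\le1$. The third term therefore vanishes as the cutoff is raised, uniformly in $\kappa_j$. The bad-cavity results are thus limits of the full model with bounded controls.

We now derive Eq.~\eqref{clip}, in the limit $\kappa\to\infty$ followed by $|\Delta|/\Gamma\to\infty$. Write $x_A=-x_B=\tan\theta$ and $\vartheta=\Delta t$, taken in $(-\pi,\pi)$. The ideal sweep is $\theta=\vartheta/2$. We limit it to $|\theta|\le\pi/2-\epsilon$, where $\epsilon=\operatorname{arccot}X\le1/X$, and center the linear return at $\vartheta=\pi$. The condition $\mu\le2\epsilon/\pi$ places the return inside the clipped region.

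Since $\theta$ is odd in $\vartheta$, the mean frequency shift of each ion vanishes. Hence $\psi_A=\psi_B^*$ equals $\cos\theta\,e^{i(\Delta t/2-\theta)}$ times a slow real envelope. Averaging over a period gives
\begin{equation}
1-\sqrt V\le\frac{\langle\cos^2\theta\,[1-\cos(\vartheta-2\theta)]\rangle}{\langle\cos^2\theta\rangle}.
\end{equation}
The denominator is at least $1/2$, because $|\theta|\le|\vartheta|/2$. The clipped parts contribute at most $\pi^{-1}\int_0^{2\epsilon}\epsilon^2(m^2/2)\,dm=4\epsilon^5/(3\pi)$ to the numerator. During the return, $\cos^2\theta=1/(1+x^2)$ has the mean $\arctan(X)/X$, so this part contributes at most $2\mu\arctan(X)/X$. Equation~\eqref{clip} follows from $V\ge1-2(1-\sqrt V)$.

Finally, we include pure dephasing through a jump operator $\sqrt{2\gamma^*}|e\rangle\langle e|$ on each ion. The evolution without jumps is that of Eqs.~\eqref{ion} and \eqref{cav} with $\gamma$ replaced by $\gamma+2\gamma^*=2/T_2$, and we compute the controls, $\beta$ and $P$ for this value. Trajectories with jumps add positive terms to the density operator, so they cannot lower the emission or transfer probability. The one-photon density operators satisfy $\varrho_j\ge|\psi\rangle\langle\psi|$ and $\operatorname{Tr}\varrho_j\le1$. Therefore
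\begin{equation}
V=\frac{\operatorname{Tr}(\varrho_A\varrho_B)}{\operatorname{Tr}\varrho_A\operatorname{Tr}\varrho_B}\ge\|\psi\|^4=\beta^2.
\end{equation}

\end{document}
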